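\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{rmk}[subsection]{Remark}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\SP}[1]{\mathrm{SP}^{p^{#1}}}
\newcommand{\Dp}[1]{#1^{\otimes p}_{hC_p}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\infl}{\operatorname{infl}}
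\newcommand{\Bet}{B_{\text{\'et}}}

\begin{document}

\title{Whitehead conjectures via the norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kahn--Priddy theorem is the first stage of the Whitehead conjecture on symmetric powers of the sphere spectrum. Balderrama recently proved versions of this first stage for smashing localizations, for motivic spectra, and for $\bbF_2$- and $MU$-synthetic spectra. We prove all of the stages, and do so after an arbitrary Bousfield localization, in motivic homotopy theory, and, mod $p$, in the synthetic homotopy theory of an arbitrary $\mathbb{E}_\infty$ ring. Consequences include a finite resolution of the positive stems of the $E(h)$-local sphere and an Adams--Novikov form of the Whitehead conjecture.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Fix a prime $p$. The $p$-local symmetric powers of the sphere spectrum form a filtration
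\[
\bbS=\SP{0}\xrightarrow{\iota}\SP{1}\xrightarrow{\iota}\SP{2}\xrightarrow{\iota}\cdots\to\bbZ_{(p)}.
\]
Its mod $p$ analogue is $\bbS=D(0)\to D(1)\to\cdots\to\bbF_p$, where $D(n)$ is the cofiber of the diagonal $\Delta\colon\SP{n-1}\to\SP{n}$. Write $\Sigma^nL(n)$ and $\Sigma^nM(n)$ for the layers of these two filtrations. Mitchell and Priddy \cite{MP} showed that $M(n)$ is the Steinberg summand of $\Sigma^\infty_+B\bbF_p^n$, and that $L(n)$ is a retract of $\Sigma^\infty B\bbF_p^n$ for $n\geq1$. The connecting maps form a complex
\begin{equation}\label{eq:complex}
\cdots\to L(2)\to L(1)\to L(0)=\bbS,
\end{equation}
whose last map is, up to a unit, the transfer $\Sigma^\infty B\Sigma_p\to\bbS$. The Kahn--Priddy theorem \cite{KP} says that this last map is onto in positive stems. The \emph{Whitehead conjecture}, proved by Kuhn \cite{K82} for $p=2$ and by Kuhn--Priddy \cite{KuP} in general, says that the whole complex is exact in positive stems.

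Balderrama \cite{Bal}, following Segal \cite{Seg}, Crabb \cite{Cra} and Araki--Iriye \cite{AI} (who credit Minami), derives the Kahn--Priddy theorem from the equivariant norm. He thereby obtains smashing-local, motivic and synthetic versions of it. The known proofs of the Whitehead conjecture rest on the homology of infinite loop spaces, and do not carry over to these settings. We show that the Whitehead conjecture nonetheless holds in all three.

Here is the main idea. For a spectrum $Y$ set $TY=(N_e^{C_p}Y)^{C_p}$. Isotropy separation gives a cofiber sequence
\begin{equation}\label{eq:T}
\Dp{Y}\to TY\xrightarrow{\Phi}Y\xrightarrow{\partial}\Sigma\Dp{Y},
\end{equation}
and the norm is a natural section of $\Omega^\infty\Phi$. So any map $f$ with $f\circ\Phi=0$ becomes null on applying $\Omega^\infty$. This reason for being null is robust: it survives localization and passage to Adams resolutions. We prove that it applies to $D(n)\to D(n+1)$ after a suitable desuspension (Theorem \ref{thm:factor}). That proof takes the classical Whitehead conjecture and the Segal conjecture as inputs. In the motivic setting we use neither, and write down a contraction instead.

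\subsection{A local Whitehead theorem}

By a Bousfield localization we mean any exact localization $\LL$ of spectra, for example $L_E$ for a spectrum $E$. It need not be smashing.

\begin{theorem}\label{thm:local}
Let $\LL$ be a Bousfield localization, let $n\geq0$, and set $k=\max(n,1)$. Then the maps
\[
\Omega^{\infty+k}\LL\SP{n}\to\Omega^{\infty+k}\LL\SP{n+1},\qquad
\Omega^{\infty+k}\LL D(n)\to\Omega^{\infty+k}\LL D(n+1)
\]
are nullhomotopic.
\end{theorem}

\begin{cor}\label{cor:local}
The complex
\[
\cdots\to\pi_j\LL L(2)\to\pi_j\LL L(1)\to\pi_j\LL\bbS\to0
\]
is exact for $j\geq1$. For $j=0$ it is exact except possibly at $\pi_0\LL\bbS$. The same holds with $M(n)$ in place of $L(n)$.
\end{cor}

For smashing $\LL$, exactness at the last term is in \cite[Corollary 1.5]{Bal}. We also remove the smashing hypothesis from the space-level statement \cite[Theorem 1.4]{Bal}; see Proposition \ref{prop:kp}. The other case known to us is $K(h)$-localization and its telescopic analogue, for $h\geq1$, where the Bousfield--Kuhn functor \cite{K89} turns the classical theorem into a stable splitting.

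\begin{ex}\label{ex:Lh}
By \cite{Wel}, $L_hL(n)=0$ for $n>h$. So for $j\geq1$ there is an exact sequence
\[
0\to\pi_jL_hL(h)\to\cdots\to\pi_jL_hL(1)\to\pi_jL_h\bbS\to0.
\]
For $h=1$ there is a cofiber sequence $L_1L(1)\to L_1\bbS\to\bbQ$. Hence the complex has homology $\bbZ_{(p)}$ at $\pi_0L_1\bbS$ and $\bbQ/\bbZ_{(p)}$ at $\pi_{-1}L_1L(1)$. Thus the lower bound on $j$ in Corollary \ref{cor:local} is sharp, and its one exception is needed.
\end{ex}

\begin{rmk}
One could ask for more: is $\pi_i\LL\SP{n}\to\pi_i\LL\SP{n+1}$ zero for every $i\geq1$? Theorem \ref{thm:local} leaves the range $1\leq i<n$ open, and we have not settled it. For $\LL=L_h$ the target vanishes when $n\geq h-1$, so the answer is yes if $h\leq3$. We also note that when $\LL$ is the identity and $n\geq2$, Kuhn's theorem needs one loop fewer than ours.
\end{rmk}

\subsection{A motivic Whitehead theorem}

Let $B$ be a qcqs scheme on which $p$ is invertible, and let $Z$ be a pointed motivic space over $B$. For a finite $\bbF_p$-vector space $V$, set
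\[
J(V)=[\Sigma Z,\Omega^\infty\Sigma^\infty_+\Bet V].
\]
Write $\St_n$ for the integral Steinberg module of $GL_n=GL_n(\bbF_p)$. Transfers to hyperplanes define a complex
\begin{equation}\label{eq:mot}
\cdots\to\St_2\otimes_{GL_2}J(\bbF_p^2)\to\St_1\otimes_{GL_1}J(\bbF_p)\to J(0)\to0.
\end{equation}
This is the motivic form of the transfer complex of Kuhn--Priddy \cite{KuP}.

\begin{theorem}\label{thm:motivic}
The complex \eqref{eq:mot} has a contraction which is natural in $Z$.
\end{theorem}

\begin{cor}\label{cor:motivic}
Let $M_B(n)$ be the Steinberg summand of the $p$-localization of $\Sigma^\infty_+\Bet\bbF_p^n$. The complex of homotopy sheaves
\[
\cdots\to\underline{\pi}_{j+w,w}M_B(2)\to\underline{\pi}_{j+w,w}M_B(1)\to\underline{\pi}_{j+w,w}\one_{(p)}\to0
\]
is split exact for $j\geq1$ and $w\geq0$.
\end{cor}

Exactness at the last term follows from \cite[Theorem 1.8]{Bal}. Neither inequality can be dropped; see Remark \ref{rmk:motsharp}.

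\subsection{A synthetic Whitehead theorem}

Let $E$ be an $\mathbb{E}_\infty$ ring and $Y$ a spectrum. For $w\in\bbZ$ and $1\leq m\leq\infty$, set
\[
\Omega^\infty_{w,m}\nu Y=\begin{cases}
\Tot\Omega^\infty\tau_{[w,w+m)}(E^{\otimes\bullet+1}\otimes Y)&m<\infty,\\
\operatorname{fib}\big(\Omega^\infty Y\to\Tot\Omega^\infty\tau_{<w}(E^{\otimes\bullet+1}\otimes Y)\big)&m=\infty.
\end{cases}
\]
When $E$ is of Adams type these are the spaces of \cite[Definition 4.2]{Bal}, by \cite[Remark 4.3, Lemma 4.9]{Bal}. Their homotopy groups are then the synthetic homotopy groups $\pi_{s,w}(\nu Y\otimes C(\tau^m))$ of \cite{Pst}. Here $s$ is the stem, $w-s$ is the filtration, and $C(\tau^\infty)$ means $\one$.

\begin{theorem}\label{thm:synth}
Let $E$ be any $\mathbb{E}_\infty$ ring, let $n\geq0$, and set $k=\max(n,1)$. For all $w$ and $m$, the map
\[
\Omega^k\Omega^\infty_{w,m}\nu D(n)\to\Omega^k\Omega^\infty_{w,m}\nu D(n+1)
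\]
is nullhomotopic. Moreover, $D(n)\to D(n+1)$ induces zero on the groups $E_r^{f,t}$ of the $E$-based Adams spectral sequence for $r\geq2$ and $t\geq k$.
\end{theorem}

The case $n=0$ is a synthetic Kahn--Priddy theorem for every $\mathbb{E}_\infty$ ring. The rings treated in \cite{Bal} are $\bbF_2$ and $MU$. For the two standard Adams spectral sequences we also obtain an integral statement, in which each differential raises filtration by one.

\begin{theorem}\label{thm:ANSS}
Let $E=\bbF_p$ or $E=MU$. Then \eqref{eq:complex} lifts to a complex
\[
\cdots\to\Sigma^{0,2}\nu L(2)\to\Sigma^{0,1}\nu L(1)\to\one_{(p)}\to0,
\]
which is exact on $\pi_{s,w}(-\otimes C(\tau^m))$ for all $s\geq1$, $w\in\bbZ$ and $1\leq m\leq\infty$.
\end{theorem}

\begin{ex}
For $E=\bbF_p$ and $m=1$ this is Miller's algebraic analogue of the Whitehead conjecture \cite{Mil}. For $E=MU$ and $m=1$ it gives, for $t>f$, an exact sequence of $\Ext$ groups of $BP_*BP$-comodules
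\[
\cdots\to\Ext^{f-2,t-2}(BP_*L(2))\to\Ext^{f-1,t-1}(BP_*L(1))\to\Ext^{f,t}(BP_*)\to0.
\]
Exactness at its last term is in \cite[Corollary 1.17]{Bal}.
\end{ex}

\section{The local Whitehead theorem}

\subsection{Localizing the norm}

Abbreviate $N=N_e^{C_p}$. Applying $N$ to maps $\bbS\to Y$ gives a natural pointed map $\Omega^\infty Y\to\Omega^\infty TY$. It is a section of $\Omega^\infty\Phi$, and its composite with restriction to $Y^{\otimes p}$ is $x\mapsto x^{\otimes p}$. Write $\tr\colon Y^{\otimes p}\to TY$ for the transfer.

The next lemma uses that extended powers preserve local equivalences. Kuhn uses this in the same way to localize the Goodwillie tower of $\Sigma^\infty\Omega^\infty$ \cite{K06}.

\begin{lemma}\label{lem:section}
For any Bousfield localization $\LL$, the map $\Omega^\infty\LL\Phi$ has a natural pointed section $\sigma\colon\Omega^\infty\LL Y\to\Omega^\infty\LL TY$. For $x\in\pi_0\LL Y$ and an integer $a\geq0$,
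\begin{equation}\label{eq:scalar}
\sigma(ax)=a\,\sigma(x)+\tfrac{a^p-a}{p}\tr(x^{\otimes p}).
\end{equation}
\end{lemma}

\begin{proof}
The $\LL$-acyclic spectra are closed under colimits and desuspension, so they form a $\otimes$-ideal. Thus $Y\mapsto\Dp{Y}$ preserves $\LL$-equivalences, and by \eqref{eq:T} so does $T$. Let $\sigma$ be the composite
\[
\Omega^\infty\LL Y\to\Omega^\infty T\LL Y\to\Omega^\infty\LL T\LL Y\simeq\Omega^\infty\LL TY.
\]
It is a section by naturality of $\Phi$. The formula holds because $N(a)=a+\frac{a^p-a}{p}[C_p]$ in the Burnside ring, and multiplication by $[C_p]$ is $\tr\circ\res$.
\end{proof}

With $\sigma$ in hand, the argument of \cite[Theorem 2.2]{Bal} applies to every $\LL$.

\begin{prop}\label{prop:kp}
Let $A$ be a pointed space with reduced diagonal $\widetilde{\Delta}$. The map
\[
\Omega^\infty\LL\Sigma^\infty A\to\Omega^\infty\LL\Sigma^\infty A^{\wedge p},\qquad x\mapsto x^{\otimes p}-\widetilde{\Delta}x,
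\]
lifts naturally through the transfer from $\Omega^\infty\LL\Sigma^\infty A^{\wedge p}_{hC_p}$.
\end{prop}

\begin{proof}
The equivariant diagonal gives a section $\rho_A\colon\Sigma^\infty A\to T\Sigma^\infty A$ of $\Phi$ which restricts to $\widetilde{\Delta}$. The difference $\sigma-\Omega^\infty\LL\rho_A$ lifts to the fiber of $\Omega^\infty\LL\Phi$, and it restricts to the stated map.
\end{proof}

\subsection{A stable factorization}

For the rest of this section spectra are $p$-local, and $F(-,-)$ denotes the mapping spectrum. We use two theorems.
\begin{enumerate}
\item[(S)] If $G$ and $H$ are finite $p$-groups, then $F(\Sigma^\infty BG,\Sigma^\infty_+BH)$ is connective. This is a consequence of the Segal conjecture \cite{Car,LMM}.
\item[(K)] If $W$ is a suspension spectrum, then, with $p$-completed targets, the sequence
\[
\cdots\to[W,\Sigma L(1)]\to[W,\Sigma L(0)]\to[W,\Sigma\bbZ]\to0
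\]
is exact. This is the form of the Whitehead conjecture stated in \cite[\S1.4]{K15}.
\end{enumerate}
The use of (S) to control maps into $L(n)$ goes back to Kuhn and Nishida; see \cite[\S1.4]{K15}.

Let $\WW$ be the smallest class of spectra which is closed under extensions and retracts and contains $\Sigma^{-i}\Sigma^\infty BG$ for all $i\geq0$ and all finite $p$-groups $G$. Define $\WW_+$ in the same way using $\Sigma^\infty_+BG$. Both classes are closed under desuspension. We have $\WW\subset\WW_+$, $\WW_+\otimes\WW_+\subset\WW_+$ and $\WW_+\otimes\WW\subset\WW$. By \cite{MP},
\begin{equation}\label{eq:weight}
\Sigma^{-n}(\SP{n}/\bbS)\in\WW.
\end{equation}

\begin{lemma}\label{lem:conn}
For $W\in\WW$, the spectra $F(W,\SP{n})$ and $F(W,D(n))$ are $n$-connective.
\end{lemma}

\begin{proof}
We may assume $W=\Sigma^\infty BG$. This spectrum is torsion, so maps out of it are unaffected by $p$-completing the target. The complex $\pi_iF(W,L(\bullet))$ is zero for $i<0$ by (S). For $i\geq0$ it is acyclic, by (K) applied to $\Sigma^{i+1}W$, since $\widetilde{H}^{-i}(BG;\bbZ_p)=0$. The filtration of $\SP{n}$ gives a spectral sequence
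\[
E^1_{j,i}=\pi_iF(W,L(j))\Rightarrow\pi_{i+j}F(W,\SP{n}),\qquad0\leq j\leq n,
\]
whose $E^2$ page is therefore concentrated in $j=n$ and $i\geq0$. This proves the first claim. The second follows from the cofiber sequence $\SP{n}\to D(n)\to\Sigma\SP{n-1}$.
\end{proof}

In particular $[\SP{n}/\bbS,\SP{n+1}]=0$, so a map $\SP{n}\to\SP{n+1}$ is determined by its degree on the bottom cell. Hence
\begin{equation}\label{eq:Delta}
\Delta\simeq p\iota\colon\SP{n}\to\SP{n+1}.
\end{equation}

Write $\rho$ for the real regular representation of $C_p$. The sphere $S^\rho$ has one fixed cell in dimension $1$ and free cells in dimensions $2,\dots,p$.

\begin{lemma}\label{lem:closure}
Let $X\to Y\to C$ be a cofiber sequence with $X\in\WW_+$ and $C\in\WW$. Then the cofibers of $X^{\otimes p}\to Y^{\otimes p}$ and $TX\to TY$ lie in $\WW$.
\end{lemma}

\begin{proof}
The spectrum $Y^{\otimes p}$ has a finite equivariant filtration with bottom stage $X^{\otimes p}$ and top quotient $C^{\otimes p}$. The other quotients are finite sums of the spectra $C_{p+}\otimes X^{\otimes i}\otimes C^{\otimes p-i}$ with $0<i<p$. This proves the first claim. By \eqref{eq:T}, it reduces the second to showing that $\Dp{C}\in\WW$.

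The class of $C\in\WW$ with $\Dp{C}\in\WW$ is closed under retracts, and the same filtration shows that it is closed under extensions. So suppose $C=\Sigma^{-i}W$ with $W=\Sigma^\infty BG$. Then $C^{\otimes p}=S^{-i\rho}\otimes W^{\otimes p}$, and $S^{-i\rho}$ has a finite equivariant cell structure with cells in dimensions $\leq0$. Thus $\Dp{C}$ is an iterated extension of desuspensions of $W^{\otimes p}$ and $\Dp{W}$. The last of these is a retract of $\Sigma^\infty B(G\wr C_p)$.
\end{proof}

\begin{lemma}\label{lem:Fp}
The map $\Phi\colon T(\Sigma^{-1}\bbF_p)\to\Sigma^{-1}\bbF_p$ is null.
\end{lemma}

\begin{proof}
Let $R=F(EC_{p+},\infl\bbF_p)$. Multiplication gives a map $N\bbF_p\to R$, which on geometric fixed points is the Frobenius $\varphi\colon\bbF_p\to\bbF_p^{tC_p}$. By naturality, $\Sigma^{-1}\varphi\circ\Phi$ factors through the $\bbF_p$-linear map
\[
(S^{-\rho}\otimes R)^{C_p}\to\Sigma^{-1}\bbF_p^{tC_p}.
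\]
The source is $F(S^\rho_{hC_p},\bbF_p)$, whose homotopy lies in degrees $\leq-p$. Let $r\colon\bbF_p^{tC_p}\to\bbF_p$ be an $\bbF_p$-linear retraction of the unit. Then $\Sigma^{-1}r$ composes to zero with the displayed map, so $\Sigma^{-1}(r\varphi)\circ\Phi=0$. But $r\varphi$ is the identity, since it preserves $1\in\pi_0\bbF_p$.
\end{proof}

\begin{theorem}\label{thm:factor}
For $n\geq0$ and $k=\max(n,1)$, the composite
\[
T(\Sigma^{-k}D(n))\xrightarrow{\Phi}\Sigma^{-k}D(n)\to\Sigma^{-k}D(n+1)
\]
is null.
\end{theorem}

\begin{proof}
If $n=0$, let $X=\bbS=D(0)$. If $n\geq1$, let $X=\bbS/p$, with the map $X\to D(n)$ obtained by restricting $\Delta$ to bottom cells.

First we show that $T(\Sigma^{-1}X)\to\Sigma^{-1}X\to\Sigma^{-1}D(n+1)$ is null. By Lemma \ref{lem:Fp} it becomes null in $\Sigma^{-1}\bbF_p$. It therefore lifts to $\Sigma^{-2}Q$, where $Q=\bbF_p/D(n+1)$, and it suffices to show that $[T(\Sigma^{-1}X),\Sigma^{-2}Q]=0$.

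Use \eqref{eq:T}, the filtration in the proof of Lemma \ref{lem:closure}, and the cells of $S^{-\rho}$. They exhibit $T(\Sigma^{-1}X)$ as a finite iterated extension of spheres $S^a$ and spectra $\Sigma^b\Sigma^\infty BC_p$. Here $a,b\leq\min(n,1)-1$ and $b\geq-1$. We have $\pi_{a+2}Q=0$ because $Q$ is $(n+2)$-connective. For $i=b+2$ we have $1\leq i\leq n+1$, and there is an exact sequence
\[
\widetilde{H}^{-i}(BC_p;\bbF_p)\to\pi_iF(\Sigma^\infty BC_p,Q)\to\pi_{i-1}F(\Sigma^\infty BC_p,D(n+1)).
\]
The left term is zero, and so is the right term by Lemma \ref{lem:conn}. This proves the first claim, and with it the case $n=0$. From now on $k=n\geq1$.

Next, the map $S^{-(n-1)\rho}\to S^{-(n-1)}$ dual to the inclusion of fixed points is an equivalence on geometric fixed points. It therefore induces a map $T(\Sigma^{-n}X)\to\Sigma^{1-n}T(\Sigma^{-1}X)$ over $\Sigma^{-n}X$. So the composite in the theorem is null on $T(\Sigma^{-n}X)$.

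Finally, the cofiber of $X\to D(n)$ is an extension of $\SP{n}/\bbS$ and $\Sigma(\SP{n-1}/\bbS)$. By \eqref{eq:weight} its $n$-fold desuspension lies in $\WW$. As $\Sigma^{-n}X\in\WW_+$, Lemma \ref{lem:closure} shows that the cofiber $C$ of $T(\Sigma^{-n}X)\to T(\Sigma^{-n}D(n))$ lies in $\WW$. The composite in the theorem factors through $C$, and $[C,\Sigma^{-n}D(n+1)]=0$ by Lemma \ref{lem:conn}.
\end{proof}

\begin{cor}\label{cor:integral}
Let $Y=\Sigma^{-k}\SP{n}$ and $Y'=\Sigma^{-k}\SP{n+1}$, with $k=\max(n,1)$. There is a map $g\colon TY\to Y$ with $\iota\Phi\simeq p\,\iota g$. Moreover, $[Y^{\otimes p},Y']=0$.
\end{cor}

\begin{proof}
The map $\SP{n}\to\SP{n+1}\to D(n+1)$ factors through $D(n)$. By Theorem \ref{thm:factor} and naturality of $\Phi$, the map $\iota\Phi$ becomes null in $\Sigma^{-k}D(n+1)$. It therefore lifts through $\Delta$, which is $p\iota$ by \eqref{eq:Delta}.

For the second claim, $[S^{-kp},Y']=0$ by connectivity, and this suffices if $n=0$. If $n\geq1$, the cofiber of $S^{-kp}\to Y^{\otimes p}$ lies in $\WW$ by Lemma \ref{lem:closure}. It has no nonzero maps to $Y'$ by Lemma \ref{lem:conn}.
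\end{proof}

\subsection{Proof of the local theorem}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The claim about $D(n)$ follows at once from Theorem \ref{thm:factor} and Lemma \ref{lem:section}.

For the other claim, keep the notation of Corollary \ref{cor:integral}. Set $\theta=\Omega^\infty\LL g\circ\sigma$, a pointed self-map of $\Omega^\infty\LL Y$. Then
\begin{equation}\label{eq:theta}
\iota\simeq p\,\iota\theta\colon\Omega^\infty\LL Y\to\Omega^\infty\LL Y'.
\end{equation}
There are two cases. If $\bbQ$ is $\LL$-acyclic, then $\LL Y$ and $\LL Y'$ are $p$-complete, so their homotopy groups are derived $p$-complete. Otherwise every $\LL$-acyclic spectrum is rationally trivial, so $Y\to\LL Y$ is a rational equivalence. As $\SP{n}\otimes\bbQ\simeq\bbQ$, the groups $\pi_i\LL Y$ are then $p$-power torsion for $i\geq0$.

For $i\geq1$ the map $\theta_*$ is an endomorphism of $\pi_i\LL Y$, and in either case $1-p\theta_*$ is invertible. Thus $1-p\theta$ is a self-equivalence of the identity component of $\Omega^\infty\LL Y$. By \eqref{eq:theta}, $\iota$ is null on that component. Since $\iota$ is an infinite loop map, its restriction to any other component is a translate of this one. It therefore remains only to show that $\iota$ is zero on $\pi_0$.

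In the complete case, the image of $\iota$ on $\pi_0$ is derived $p$-complete. It is $p$-divisible by \eqref{eq:theta}, and hence zero.

In the torsion case we show, by induction on $r$, that $p^rx=0$ implies $\iota x=0$. The case $r=0$ is trivial, so let $r\geq1$. Put $y=g\tr(x^{\otimes p})\in\pi_0\LL Y$. Then $p^ry=0$, and $\iota y=0$ because $[Y^{\otimes p},Y']=0$. Formula \eqref{eq:scalar} with $a=p^r$ gives
\[
0=p^r\theta(x)+(p^{rp-1}-p^{r-1})y=p^{r-1}(p\theta(x)-y),
\]
using $rp-1\geq r$. By induction $\iota(p\theta(x)-y)=0$. So $\iota x=p\iota\theta(x)=\iota y=0$.
\end{proof}

Corollary \ref{cor:local} now follows from the next lemma, applied to $X_n=\LL\SP{n}$ or $X_n=\LL D(n)$.

\begin{lemma}\label{lem:exact}
Let $0=X_{-1}\to X_0\to X_1\to\cdots$ be spectra, and set $Q_n=\Sigma^{-n}X_n/X_{n-1}$. Suppose that $\pi_iX_n\to\pi_iX_{n+1}$ is zero for $i\geq\max(n,1)$. Then the complex $\pi_jQ_\bullet$ is exact at $\pi_jQ_n$ whenever $j\geq0$ and $(n,j)\neq(0,0)$.
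\end{lemma}

\begin{proof}
Fix $j\geq0$ and put $A_n=\pi_{j+n}X_n$. In the exact sequence
\[
\pi_{j+n}X_{n-1}\to A_n\to\pi_jQ_n\to A_{n-1}\to\pi_{j+n-1}X_n
\]
the first map is zero, and the last is zero unless $(n,j)=(1,0)$. So $A_n$ is the kernel of the differential leaving $\pi_jQ_n$. It is also the image of the differential entering $\pi_jQ_n$, unless $(n,j)=(0,0)$.
\end{proof}

\section{The motivic Whitehead theorem}

\subsection{Preliminaries}

For a finite $\bbF_p$-vector space $V$, let $\one^V$ be the fixed points of the $V$-equivariant motivic sphere over $B$, and set
\[
R(V)=[\Sigma Z,\Omega^\infty\one^V].
\]
The motivic space $\Omega^\infty\one^V$ sends a smooth $B$-scheme $U$ to the space of endomorphisms of the unit of $\mathcal{SH}^V(U)$, pointed at $0$.

A linear map $f\colon W\to V$ gives a tame proper \'etale map of stacks $B/\!/W\to B/\!/V$. Bachmann \cite[\S\S3.3--3.4]{Bac} associates to it symmetric monoidal functors $f^*$ and $f_\otimes$, which are compatible with composition and base change. For an inclusion, $f_\otimes$ is the norm $N_W^V$. For a quotient map $V\to V/K$, the functor $f^*$ is inflation and $f_\otimes$ is geometric fixed points $\Phi^K$; in this case $f_\otimes f^*\simeq\mathrm{id}$.

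All of these functors preserve zero maps, so they induce pointed maps between the spaces $\Omega^\infty\one^V$. Because $\Sigma Z$ is a suspension, they induce homomorphisms between the groups $R(V)$.

Let $W\neq W'$ be hyperplanes of $V$, let $H\subset V$ be a subspace, and let $K\subset V$ be a line with $K\not\subset H$. Base change gives
\begin{gather}
\res_WN_W^V=0,\qquad\res_{W'}N_W^V=N_{W\cap W'}^{W'}\res_{W\cap W'},\label{eq:dc}\\
\Phi^K\infl_{V/H}^V=\infl_{V/(K+H)}^{V/K}\Phi^{(K+H)/H}.\label{eq:phiinfl}
\end{gather}
For the first of these, note that $\res_WN_W^V$ is the $p$th power map. This factors through the multiplication $(\Omega^\infty\one^W)^{\times p}\to\Omega^\infty\one^W$, which induces a homomorphism $R(W)^{\times p}\to R(W)$ vanishing on each factor.

The motivic Adams isomorphism \cite{GH} identifies $\Sigma^\infty_+\Bet V$ with $(\mathbf{E}V_+)^V$. As in \cite{Bal}, we define transfers $J(V)\to J(W)$ to be the restriction maps under this identification. The map $\mathbf{E}V_+\to S^0$ then gives $J(V)\to R(V)$, compatibly with restriction. The tom Dieck splitting \cite[Theorem 7.4]{GH} says that these maps, followed by inflation, give an isomorphism
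\[
\bigoplus_{H\subset V}J(V/H)\cong R(V).
\]

\begin{lemma}\label{lem:free}
The subgroup $J(V)\subset R(V)$ is the common kernel of the maps $\Phi^K$, as $K$ ranges over the lines in $V$.
\end{lemma}

\begin{proof}
As $\Phi^K\mathbf{E}V_+=0$, each $\Phi^K$ kills $J(V)$. By \eqref{eq:phiinfl} it then kills the summand $J(V/H)$ whenever $K\not\subset H$. If $K\subset H$, it maps this summand isomorphically onto the corresponding summand of $R(V/K)$. Every nonzero $H$ contains a line.
\end{proof}

We recall the Steinberg module $\St(V)$, where $\dim V=n$; see \cite{LS}. It is generated by alternating symbols $[\ell_1,\dots,\ell_n]$ in lines $\ell_i\subset V$. A symbol vanishes if its lines are dependent, and the remaining relations are
\begin{equation}\label{eq:St}
\sum_{i=0}^n(-1)^i[\ell_0,\dots,\widehat{\ell_i},\dots,\ell_n]=0.
\end{equation}
By convention $\St(0)=\bbZ$. For a hyperplane $W$ there is a homomorphism $\partial_W\colon\St(V)\to\St(W)$. It sends a nonzero symbol $[\ell_1,\dots,\ell_n]$ to $(-1)^{n-i}[\ell_1,\dots,\widehat{\ell_i},\dots,\ell_n]$ if the lines other than $\ell_i$ span $W$, and to zero if there is no such $i$. (In terms of cycles in the Tits building, it selects the flags through $W$.) If $V=W\oplus\ell$, appending $\ell$ to a symbol gives a homomorphism $\St(W)\to\St(V)$, written $\alpha\mapsto\alpha*\ell$.

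The $n$th term of \eqref{eq:mot} is the colimit of $\St(V)\otimes J(V)$ over the groupoid of $n$-dimensional spaces $V$. Its differential is
\[
d(\alpha\otimes x)=\sum_W\partial_W\alpha\otimes\res_Wx,
\]
the sum being over hyperplanes. The signs in $\partial_W$ ensure that $d^2=0$.

\subsection{The contraction}

Let $\dim W=n$, and put $V=W\oplus\ell$, where $\ell=\bbF_p$ has generator $e$. For $v\in W$, let $\pi_v\colon V\to W$ be the projection with $\pi_v(e)=v$, and let $K_v=\langle e-v\rangle$ be its kernel. The $K_v$ are exactly the lines not contained in $W$. For $x\in J(W)$ define
\[
h_W(x)=N_W^Vx-\sum_{v\in W}\pi_v^*x\in R(V).
\]
This is additive, and natural in $Z$ and in isomorphisms of $W$. For $W=0$ it is the difference of the norm and inflation used in \cite{Bal}.

\begin{lemma}\label{lem:h}
We have $h_W(x)\in J(V)$ and $\res_Wh_W(x)=-p^nx$. If $U\subset W$ is a hyperplane, then
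\[
\res_{U\oplus\ell}h_W(x)=h_U(\res_Ux)-\sum_{v\in W\setminus U}(\pi_v|_{U\oplus\ell})^*x.
\]
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:free}. By \eqref{eq:phiinfl}, $\Phi^K\pi_v^*x=0$ unless $K=K_v$. If $K\subset W$, then also $\Phi^KN_W^Vx=N_{W/K}^{V/K}\Phi^Kx=0$. If $K=K_v$, then $\Phi^KN_W^Vx$ and $\Phi^K\pi_v^*x$ both equal $x$ under the isomorphism $W\cong V/K$, and they cancel. So $h_W(x)\in J(V)$.

The two formulas follow from \eqref{eq:dc}. For the first, each $\pi_v$ is the identity on $W$. For the second, the terms with $v\in U$ restrict to the corresponding terms of $h_U(\res_Ux)$.
\end{proof}

The computation below plays the part of the Hecke algebra identities of \cite{KuP,K15}, which are applied there to the homology of infinite loop spaces.

\begin{proof}[Proof of Theorem \ref{thm:motivic}]
For $\alpha\in\St(W)$ and $x\in J(W)$, define
\[
s(\alpha\otimes x)=(\alpha*\ell)\otimes h_W(x).
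\]
We claim that $ds+sd=-1$.

We have $\partial_W(\alpha*\ell)=\alpha$ and $\partial_{U\oplus\ell}(\alpha*\ell)=-(\partial_U\alpha)*\ell$ for hyperplanes $U\subset W$. All other hyperplanes of $V$ give zero. Lemma \ref{lem:h} therefore yields
\[
ds(\alpha\otimes x)=-p^n\alpha\otimes x-sd(\alpha\otimes x)+\sum_U\sum_{v\in W\setminus U}(\partial_U\alpha*\ell)\otimes(\pi_v|_{U\oplus\ell})^*x.
\]
For $v\notin U$, the map $\pi_v|_{U\oplus\ell}$ is an isomorphism onto $W$ which fixes $U$ and carries $\ell$ to $\langle v\rangle$. The corresponding term thus equals $(\partial_U\alpha*\langle v\rangle)\otimes x$ in the colimit.

Fix $v\neq0$ and a nonzero symbol $\alpha=[\ell_1,\dots,\ell_n]$. By \eqref{eq:St},
\[
\sum_{U\not\ni v}\partial_U\alpha*\langle v\rangle=\sum_{i=1}^n(-1)^{n-i}[\ell_1,\dots,\widehat{\ell_i},\dots,\ell_n,\langle v\rangle]=\alpha.
\]
So the double sum equals $(p^n-1)\,\alpha\otimes x$, and $ds+sd=-1$. Hence $-s$ is a contraction.
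\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:motivic}]
The module $\St_n\otimes\bbZ_{(p)}$ is projective over $\bbZ_{(p)}[GL_n]$, and is cut out by the Steinberg idempotent. So for compact $Z$, the $p$-localization of \eqref{eq:mot} is the complex $[\Sigma^\infty\Sigma Z,M_B(\bullet)]$. Take $Z=S^{j-1}\wedge\mathbb{G}_m^{\wedge w}\wedge U_+$ with $U$ smooth over $B$, and sheafify in $U$.
\end{proof}

\begin{rmk}\label{rmk:motsharp}
Over a field, the composite $\Sigma^\infty_+\Bet\bbF_p\to\one\to H\bbF_p$ is zero, since it is the class of $p$ in $H^{0,0}(\Bet\bbF_p;\bbF_p)=\bbF_p$. So no class detected in mod $p$ motivic cohomology is a transfer. The unit is such a class with $j=w=0$.

Now work over $\bbQ(i)$, where $\one\to H\bbZ$ is a rational equivalence \cite[\S16.2]{CD}. The group $H^{1,2}(\bbQ(i);\bbZ)\cong K_3^{\mathrm{ind}}(\bbQ(i))$ is finitely generated of rank one. So some class in $\pi_{-1,-2}\one$ has image of infinite order, and this class is detected mod $p$ for almost all $p$. For these $p$, exactness fails at $(j,w)=(1,-2)$.
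\end{rmk}

\section{The synthetic Whitehead theorem}

\subsection{Arbitrary $\mathbb{E}_\infty$ rings}

Let $G$ be a functor from $\mathbb{E}_\infty$ rings to a complete $\infty$-category, and write $G^\wedge(E)=\Tot G(E^{\otimes\bullet+1})$. The following is standard.

\begin{lemma}\label{lem:invariance}
Any two maps $E\to E'$ induce homotopic maps $G^\wedge(E)\to G^\wedge(E')$.
\end{lemma}

\begin{proof}
It suffices to treat the two inclusions $E\to E\otimes E$. They have a common retraction, so it is enough to show that each induces an equivalence. Now $G^\wedge(E\otimes E)$ is the limit of the bicosimplicial object $G(E^{\otimes a+1}\otimes E^{\otimes b+1})$. For fixed $a$, the augmented cosimplicial ring $E^{\otimes a+1}\to E^{\otimes a+1}\otimes E^{\otimes\bullet+1}$ is split, and likewise for fixed $b$.
\end{proof}

The next proof compares the unit with the Frobenius, as in \cite[\S4]{Bal}. There the fiber of $\Phi$ has to be identified synthetically, which is what restricts the choice of $E$. We work with the boundary map $\partial$ of \eqref{eq:T} instead, and no such identification is needed.

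\begin{prop}\label{prop:synth}
Let $E$ be an $\mathbb{E}_\infty$ ring, and let $u\colon Y\to Y'$ satisfy $u\circ\Phi=0$. Then $\Omega^\infty_{w,m}\nu(u)$ is null for all $w$ and $m$. Moreover, $u$ induces zero on $E_r^{f,t}$ for $r\geq2$ and $t\geq0$.
\end{prop}

\begin{proof}
As $u$ factors through $\partial$, we may assume $u=\partial$. Let $R=F(EC_{p+},\infl E)$. There are maps of commutative algebras $\infl E\to R\leftarrow NE$ in $C_p$-spectra, the second given by multiplication. On geometric fixed points they give ring maps $\eta,\varphi\colon E\to E'$, where $E'=\Phi^{C_p}R$.

The underlying spectrum of $R$ is $E$ with trivial action. So the isotropy separation boundaries of $R^{\otimes q}\otimes NY$, for $q\geq0$, form a map of augmented cosimplicial spectra
\[
\delta\colon E'^{\otimes q}\otimes Y\to E^{\otimes q}\otimes\Sigma\Dp{Y}.
\]
Naturality along $\infl E\to R$ shows that $\delta\circ\eta^{\otimes q}$ is $E^{\otimes q}\otimes\partial$. Naturality along $NE\to R$ shows that $\delta\circ\varphi^{\otimes q}$ factors through the boundary map of \eqref{eq:T} for the spectrum $E^{\otimes q}\otimes Y$. That boundary is naturally null on $\Omega^\infty$, because $\Omega^\infty\Phi$ has a natural section. Thus $\Omega^\infty(\delta\circ\varphi^{\otimes q})$ is null as a map of augmented cosimplicial pointed spaces.

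By definition $\Omega^\infty_{w,m}\nu Y=G^\wedge(E)$, where $G(A)$ is obtained from the map $\Omega^\infty Y\to\Omega^\infty(A\otimes Y)$ by truncations, connective covers and fibers. These operations are functorial in maps of pointed spaces, and they preserve the point. So $\delta$ induces a map
\[
G^\wedge(E')\to\Omega^\infty_{w,m}\nu(\Sigma\Dp{Y}).
\]
Its composite with $\eta_*$ is $\Omega^\infty_{w,m}\nu(\partial)$, and its composite with $\varphi_*$ is null. By Lemma \ref{lem:invariance}, $\eta_*\simeq\varphi_*$.

For the last claim, apply the same argument to $G(A)=\pi_t(A\otimes Y)$, with values in the derived $\infty$-category of $\bbZ$. The cohomology of $G^\wedge(E)$ is $E_2^{*,t}$, and the later pages are subquotients of it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:synth}]
Combine Theorem \ref{thm:factor} with Proposition \ref{prop:synth}, using the natural equivalence $\Omega^k\Omega^\infty_{w,m}\nu Y\simeq\Omega^\infty_{w-k,m}\nu(\Sigma^{-k}Y)$.
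\end{proof}

\subsection{The cases $E=\bbF_p$ and $E=MU$}

We use two classical facts. First, by Nakaoka \cite{Nak}, $\iota$ is injective in mod $p$ homology, and $H^*(\Sigma^nL(n);\bbF_p)$ has a basis of admissible monomials $\beta^{\epsilon_1}P^{i_1}\cdots\beta^{\epsilon_n}P^{i_n}$ with $i_n\geq1$. Here $P^i$ means $\mathrm{Sq}^{2i}$ if $p=2$. Second, this cohomology is free over $\mathcal{A}(n-1)$ by \cite{Wel} or \cite[Theorem 3.17]{AM}. It is therefore free over the exterior algebra on $Q_0,\dots,Q_{n-1}$.

\begin{lemma}\label{lem:MU}
The maps $\iota,\Delta\colon MU_*\SP{n}\to MU_*\SP{n+1}$ are injective.
\end{lemma}

\begin{proof}
For $n\geq1$, counting admissible monomials gives the Poincar\'e series of $H^*(\Sigma^nL(n);\bbF_p)$ as
\[
t^{2(p^n-1)}\prod_{j=1}^n\frac{1+t^{2p^{j-1}-1}}{1-t^{2(p^j-1)}}.
\]
The product of the numerators is the series of the exterior algebra on $Q_0,\dots,Q_{n-1}$. So the free generators over that algebra lie in even degrees. By change of rings, the Adams spectral sequence for $BP_*\Sigma^nL(n)$ is concentrated in even stems.

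Thus $MU_*\Sigma^nL(n)$ is even for every $n\geq0$, and $\iota$ is injective. Consequently $MU_*\SP{n}$ embeds in $H_*(MU;\bbZ_{(p)})$, which is torsion-free. So $\Delta=p\iota$ is injective as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ANSS}]
The functor $\nu$ preserves cofiber sequences which are short exact in $E$-homology \cite[Lemma 4.23]{Pst}. Since $\iota$ is injective in $E$-homology, the layers of the filtration $\nu\SP{\bullet}$ are $\nu\Sigma^nL(n)=\Sigma^n\Sigma^{0,n}\nu L(n)$. Their connecting maps define the complex.

Fix $n$, $m$ and $s\geq\max(n,1)$, and put
\[
P_w=\pi_{s,w}(\nu\SP{n}\otimes C(\tau^m)).
\]
By Lemma \ref{lem:exact}, it suffices to show that $\iota(P_w)=0$ for all $w$. By Theorem \ref{thm:synth}, $\iota(P_w)$ maps to zero in $\pi_{s,w}(\nu D(n+1)\otimes C(\tau^m))$.

Suppose $E=MU$. By Lemma \ref{lem:MU}, $\nu$ preserves the cofiber sequence
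\[
\SP{n}\xrightarrow{p\iota}\SP{n+1}\to D(n+1).
\]
Hence $\iota(P_w)\subset p\,\iota(P_w)$. The $\bbZ_{(p)}$-module $P_w$ is finitely generated, as $MU$ and $\SP{n}$ are connective and of finite type. Nakayama's lemma gives $\iota(P_w)=0$.

Suppose $E=\bbF_p$. By \eqref{eq:Delta}, the map $\iota$ extends to a map of cofiber sequences
\[
\big(\SP{n}\to\SP{n}/p\to\Sigma\SP{n}\big)\longrightarrow\big(\SP{n+1}\to D(n+1)\to\Sigma\SP{n}\big)
\]
which is the identity on the last term. Both sequences are short exact in homology. After applying $\nu$, the boundary of the first is multiplication by the class $\widetilde{p}\in\pi_{0,1}\one$, which satisfies $\tau\widetilde{p}=p$. The boundary of the second is therefore $\iota\widetilde{p}$. It follows that $\iota(P_w)\subset\iota(\widetilde{p}P_{w-1})$, and by iteration
\[
\iota(P_w)\subset\iota(\widetilde{p}^{\,a}P_{w-a})\qquad\text{for all }a\geq0.
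\]
If $m<\infty$, then $P_{w-a}=0$ for large $a$. If $m=\infty$, then in weights $w'\leq0$ the group $P_{w'}$ is the finite $p$-group $\pi_s\SP{n}$, and $\widetilde{p}\colon P_{w'-1}\to P_{w'}$ is multiplication by $p$. In both cases $\widetilde{p}^{\,a}P_{w-a}=0$ for large $a$.
\end{proof}

\end{document}
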